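\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{construct}[lem]{Construction}
\theoremstyle{definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\title{Equitably Coloring Outerplanar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{equitable $s$-coloring} of a graph partitions its $n$ vertices into $s$ independent sets whose sizes differ by at most $1$. If one exists, then each vertex lies in an independent set of size at least $\floor{n/s}$. Cranston and Mahmoud proved the converse for outerplanar graphs when $s\ge 6$, and disproved it when $s=3$. We give a short, self-contained proof of their theorem. It treats all $s\ge 6$ at once and uses outerplanarity only to find a $3$-coloring with no $2$-colored cycle and no class larger than $n/2$. So the result extends to every graph with such a coloring.
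\end{abstract}

\section{Introduction}

An \emph{equitable $s$-coloring} of a graph $G$ is a partition of $V(G)$ into $s$ independent sets whose sizes differ by at most $1$. Hajnal and Szemer\'edi~\cite{HS} showed that such a coloring exists whenever $s>\Delta(G)$. Sparse graphs often need far fewer colors. For example, Bollob\'as and Guy~\cite{BG} showed that $3$ colors suffice for every tree with at least $3\Delta-8$ vertices. Many related results are surveyed in~\cite{KKX}.

We write $n$ for the order $|G|$, and $\alpha_v(G)$ for the maximum size of an independent set of $G$ that includes the vertex $v$. No class of an equitable $s$-coloring is smaller than $\floor{n/s}$, so such a coloring forces $\alpha_v(G)\ge\floor{n/s}$ for every $v$. For trees, Chen and Lih~\cite{CL} and Miyata, Tokunaga, and Kaneko~\cite{MTK} found that there is no other obstruction once $s\ge3$. Chang~\cite{chang} gave a short proof that covers all forests.

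\begin{thmA}[Tree Theorem~\cite{chang,CL,MTK}]
For $s\ge 3$, a forest $G$ is equitably $s$-colorable if and only if each vertex $v$ satisfies $\alpha_v(G)\ge\floor{n/s}$.
\end{thmA}

For outerplanar graphs, the early results involve the maximum degree. Kostochka~\cite{kostochka} found equitable $s$-colorings when $\Delta\ge3$ and $s\ge 1+\Delta/2$, and Pemmaraju (see~\cite{pemmaraju}) found equitable $6$-colorings when $\Delta\le n/6$. Kierstead, Kostochka, and Xiang~\cite{KKX} asked whether the criterion in the Tree Theorem remains valid for outerplanar graphs. Cranston and Mahmoud answered this for every $s\ge 3$ other than $4$ and $5$.

\begin{mainthm}[Cranston and Mahmoud~\cite{CM}]
For each $s\ge 6$, every outerplanar graph $G$ in which all vertices $v$ satisfy $\alpha_v(G)\ge\floor{n/s}$ is equitably $s$-colorable. This fails for $s=3$.
\end{mainthm}

Their proof first reduces to the case $s=6$. It triangulates $G$ while controlling the degrees, splits the result into two nearly equal forests while again controlling the degrees, and applies the Tree Theorem to each forest. Graphs with one or two vertices of degree above roughly $n/3$ need four further lemmas.

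Here we give a much shorter proof. We start from a $3$-coloring of an arbitrary triangulation of $G$, and use two elementary lemmas about forests to cut it into classes of the right sizes. We need no induction on $s$ and no forest equipartition, and we do not assume the Tree Theorem or any result of~\cite{CM}. Our argument does not settle the cases $s\in\{4,5\}$.

The two lemmas adapt Chang's proof~\cite{chang} of the Tree Theorem. From it we take the idea of cutting the sides of a bipartition into classes so that only one class meets both sides. We also take the idea of trading a minimal subset of a very small side for the adjacent leaves. Colorings with no $2$-colored cycle were used earlier by Esperet, Lemoine, and Maffray~\cite{ELM} to partition graphs equitably into forests. Our contribution is to see that the smallest class of one such $3$-coloring can be removed first, leaving a forest with two large sides.

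Section~\ref{outerplanar-sec} treats $s=3$, supplies the $3$-coloring, and outlines the argument. The two lemmas are in Section~\ref{lemmas-sec}, and we combine them in Section~\ref{main-sec}.

\section{Outerplanar Graphs}
\label{outerplanar-sec}

We first prove the negative part of the Main Theorem. The graph $G_4$ below is the ``stalactite'' of Cranston and Mahmoud~\cite{CM}, who also build infinitely many examples with maximum degree $5$.

\begin{construct}
\label{s=3}
For each $t\ge4$, there is an outerplanar graph $G_t$ of order $n=2t$ that satisfies $\alpha_v(G_t)\ge\floor{n/3}$ for all $v$ but is not equitably $3$-colorable.
\end{construct}

\begin{proof}
Join a vertex $w$ to every vertex of a path $x_1\cdots x_t$. For each $i<t$, add a vertex $y_i$ adjacent to $x_i$ and $x_{i+1}$. This graph is outerplanar, with outer cycle $wx_1y_1x_2\cdots y_{t-1}x_tw$. Since $t\ge4$, we have $n/3<t-1$. The set $W:=\{w,y_1,\ldots,y_{t-1}\}$ is independent, and each $x_i$ has at most $3$ neighbors in $W$. So $\alpha_v(G_t)\ge t-2\ge\floor{n/3}$ for all $v$. But in a proper $3$-coloring each $y_i$ gets the color of $w$, since both are adjacent to both ends of the edge $x_ix_{i+1}$. Thus some class has size at least $t>\ceil{n/3}$.
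\end{proof}

Call a proper $3$-coloring of $G$ \emph{good} if every two of its classes induce a forest and every class has size at most $n/2$. The following standard fact is all that we need about outerplanar graphs.

\begin{prop}
\label{good-prop}
Every outerplanar graph $G$ with $n\ge3$ has a good $3$-coloring.
\end{prop}

\begin{proof}
A good $3$-coloring stays good when edges are deleted, so we may assume that $G$ is a triangulated polygon. Hence $G$ can be built from a triangle by repeatedly adding a vertex adjacent to just the two ends of an existing edge. Color the triangle with $3$ colors, and give each new vertex the color missing from that edge. Each vertex has at most one earlier neighbor of each color, so no cycle is $2$-colored. The polygon is a Hamiltonian cycle, so no class has more than $n/2$ vertices.
\end{proof}

\subsection{Proof Overview}

For this sketch, suppose that $n=sm$, so we want $s$ classes of size $m$. Take a good $3$-coloring with classes $X,Y,Z$, where $Z$ is smallest. The Mixing Lemma cuts a forest into independent sets of size $m$, provided that both of its sides have at least $m$ vertices. So we only need to cover $Z$ by classes of size $m$ while leaving at least $m$ vertices in each of $X$ and $Y$.

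If $|Z|\ge m$, then we do this by applying the Mixing Lemma to $G[X\cup Z]$. If $|Z|<m$, then the Covering Lemma covers $Z$ with just two classes. Each of $X\cup Z$ and $Y\cup Z$ has at least $n/2\ge 3m$ vertices, so at least $m$ vertices remain in each of $X$ and $Y$.

\section{The Mixing and Covering Lemmas}
\label{lemmas-sec}

A \emph{bipartition} of a forest is a partition of its vertices into two independent sets, called its \emph{sides}. We write $N_F(S)$ for the set of vertices with a neighbor in $S$ in the graph $F$.

\begin{lem}[Mixing Lemma]
Let $F$ be a forest with bipartition $(A,B)$, where $|A|,|B|\ge m\ge1$. If $k_1,\ldots,k_t\in\{0,\ldots,m\}$ and $|A|\le k_1+\cdots+k_t\le|F|$, then $F$ has disjoint independent sets of sizes $k_1,\ldots,k_t$ whose union contains $A$.
\end{lem}

\begin{proof}
We first show, by induction on $a+b$, that a forest whose sides $A$ and $B$ both have size at least $a+b$ has an independent set with exactly $a$ vertices in $A$ and exactly $b$ in $B$. This is clear if $a=0$ or $b=0$. Otherwise, take a vertex $v$ of degree at most $1$; by symmetry, say $v\in A$. Deleting $v$ and its neighbor, if it has one, shrinks each side by at most $1$. Apply induction to what remains, with $a-1$ in place of $a$, and add $v$ to the resulting set.

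Now let $i$ be the least index with $k_1+\cdots+k_i\ge|A|$. Let $a:=|A|-(k_1+\cdots+k_{i-1})$ and $b:=k_i-a$. Since $a,b\ge0$ and $a+b\le m$, we can choose our $i$th set to have $a$ vertices in $A$ and $b$ in $B$. Split the rest of $A$ into sets of sizes $k_1,\ldots,k_{i-1}$. The rest of $B$ has $|F|-(k_1+\cdots+k_i)$ vertices, which is enough to supply sets of sizes $k_{i+1},\ldots,k_t$.
\end{proof}

The next lemma handles a forest with one small side. It is the only place where we use the hypothesis on $\alpha_v$. The sets that it produces may use vertices outside the forest.

\begin{lem}[Covering Lemma]
Let $F$ be an induced forest in a graph $G$, with bipartition $(X,Z)$. Let $p$ and $q$ be integers with $|Z|\le p\le q$ and $|F|\ge p+2q$. If $\alpha_z(G)\ge p$ for all $z\in Z$, then $G$ has disjoint independent sets $I$ and $J$ with $|I|=p$, $|J|=q$, and $Z\subseteq I\cup J$.
\end{lem}

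\begin{proof}
It suffices to find such sets with $|I|\ge p$ and $|J|\ge q$. Indeed, since $|Z|\le p\le q$, we can then reach the exact sizes by discarding vertices outside $Z$.

\smallskip
\textbf{Case 1: Some $z\in Z$ has $d_F(z)\ge q$.}
Let $I$ be an independent set of $G$ with $z\in I$ and $|I|\ge p$. Let $Z':=Z\setminus I$ and
\[
J:=Z'\cup\bigl(N_F(z)\setminus N_F(Z')\bigr).
\]
The set $J$ is independent and disjoint from $I$. Since $F$ has no $4$-cycle, each vertex of $Z'$ has at most one neighbor in $N_F(z)$. Thus $|J|\ge|Z'|+d_F(z)-|Z'|\ge q$.

\smallskip
\textbf{Case 2: Every $z\in Z$ has $d_F(z)<q$.}
Let $L:=\{x\in X: d_F(x)\le1\}$. The forest $F-L$ has $|X\setminus L|+|Z|$ vertices and at least $2|X\setminus L|$ edges, so $|X\setminus L|\le|Z|$. Hence
\begin{equation}
\label{leaves}
|L|\ge|X|-|Z|=|F|-2|Z|\ge q.
\end{equation}
For each $S\subseteq Z$, define the independent set
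\[
J(S):=(Z\setminus S)\cup\{x\in L: N_F(x)\subseteq S\}.
\]
Since $J(Z)=L$, by~\eqref{leaves} we can choose a minimal set $S$ with $|J(S)|\ge q$.

Suppose that $|S|\le1$. Choose $J$ with $Z\setminus S\subseteq J\subseteq J(S)$ and $|J|=q$, and let $I:=V(F)\setminus(J\cup N_F(S))$. Now $I\cap Z=S$ and $I$ avoids $N_F(S)$, so $I$ is independent. Since $|N_F(S)|\le q$, we have $|I|\ge|F|-2q\ge p$.

Suppose instead that $|S|\ge2$, and split $S$ into nonempty parts $S_1$ and $S_2$. Each vertex of $L$ has at most one neighbor in $F$, so
\[
|J(T)|=|J(\emptyset)|+\sum_{z\in T}\bigl(|N_F(z)\cap L|-1\bigr)\qquad\text{for all }T\subseteq Z.
\]
Since $S$ is minimal and $Z\subseteq J(\emptyset)$, this gives
\[
|J(S)|=|J(S_1)|+|J(S_2)|-|J(\emptyset)|<2q-|Z|.
\]
Let $J:=J(S)$ and $I:=(L\cup Z)\setminus J$. The set $I$ consists of $S$ and those vertices of $L$ whose only neighbor in $F$ lies in $Z\setminus S$, so $I$ is independent. By~\eqref{leaves} we have $|L\cup Z|\ge|X|$. Thus $|I|>|X|-(2q-|Z|)=|F|-2q\ge p$.
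\end{proof}

\section{Proving the Main Theorem}
\label{main-sec}

Graphs with $n<3$ are trivially equitably $s$-colorable when $s\ge6$. So the Main Theorem follows from Construction~\ref{s=3}, Proposition~\ref{good-prop}, and the next result.

\begin{thm}
\label{general-thm}
Let $s\ge6$, and let $G$ be a graph with a good $3$-coloring. If $\alpha_v(G)\ge\floor{n/s}$ for all $v\in V(G)$, then $G$ is equitably $s$-colorable.
\end{thm}

\begin{proof}
Let $n_1\le\cdots\le n_s$ be the class sizes required in an equitable $s$-coloring. So $n_1=\floor{n/s}$, and $m:=n_s=\ceil{n/s}\le n_1+1$. Let $X,Y,Z$ be the classes of a good $3$-coloring, with $|X|\ge|Y|\ge|Z|$.

It suffices to find, for some $t$, disjoint independent sets of sizes $n_1,\ldots,n_t$ that cover $Z$ and leave at least $m$ vertices of each of $X$ and $Y$ uncovered. For then the uncovered vertices induce a forest of order $n_{t+1}+\cdots+n_s$ in which both sides have size at least $m$. The Mixing Lemma partitions this forest into the remaining $s-t$ classes.

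\smallskip
\textbf{Case 1: $|Z|\ge m$.}
Since $|X|\ge n/3>s(m-1)/3\ge2(m-1)$, we have $|X|\ge2m-1$. Let $t$ be the least index with $n_1+\cdots+n_t\ge|Z|$; this sum is at most $|Z|+m-1$. Apply the Mixing Lemma to $G[X\cup Z]$, with $A:=Z$ and sizes $n_1,\ldots,n_t$. The resulting sets cover $Z$ and at most $m-1$ vertices of $X$. So they leave at least $m$ vertices of $X$ uncovered, along with all of $Y$, and $|Y|\ge|Z|\ge m$.

\smallskip
\textbf{Case 2: $|Z|<m$.}
Now $|Z|\le n_1$. We have $n_1\le n_3$, $n_2\le n_4$, and $m\le n_5+1$. Since $s\ge6$, it follows that
\[
2(n_1+n_2+m)\le n_1+n_2+n_3+n_4+n_5+n_s+1\le n+1.
\]
So $n_1+n_2+m\le\ceil{n/2}$. Neither $X$ nor $Y$ has more than $n/2$ vertices, and hence
\begin{equation}
\label{half}
|X\cup Z|\ge n_1+n_2+m\qquad\text{and}\qquad|Y\cup Z|\ge n_1+n_2+m.
\end{equation}
As $m\ge n_2$, the Covering Lemma applies to $F:=G[X\cup Z]$ with $p:=n_1$ and $q:=n_2$. It gives disjoint independent sets of sizes $n_1$ and $n_2$ that cover $Z$. By~\eqref{half}, they leave at least $m$ vertices of each of $X\cup Z$ and $Y\cup Z$ uncovered, and none of these vertices is in $Z$. So we can take $t:=2$.
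\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BG}
B.~Bollob\'as and R.~K. Guy.
Equitable and proportional coloring of trees.
\emph{J. Combin. Theory Ser. B}, 34:177--186, 1983.

\bibitem{chang}
G.~J. Chang.
A note on equitable colorings of forests.
\emph{European J. Combin.}, 30:809--812, 2009. arXiv:math/0407235.

\bibitem{CL}
B.-L. Chen and K.-W. Lih.
Equitable coloring of trees.
\emph{J. Combin. Theory Ser. B}, 61:83--87, 1994.

\bibitem{CM}
D.~W. Cranston and R.~Mahmoud.
Equitably coloring planar and outerplanar graphs.
2025. arXiv:2509.16123.

\bibitem{ELM}
L.~Esperet, L.~Lemoine, and F.~Maffray.
Equitable partition of graphs into induced forests.
\emph{Discrete Math.}, 338:1481--1483, 2015. arXiv:1410.0861.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi.
Proof of a conjecture of P.~Erd\H{o}s.
In \emph{Combinatorial Theory and its Applications, II}, pages 601--623. North-Holland, 1970.

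\bibitem{KKX}
H.~A. Kierstead, A.~Kostochka, and Z.~Xiang.
Results and problems on equitable coloring of graphs.
2025. arXiv:2504.14711.

\bibitem{kostochka}
A.~V. Kostochka.
Equitable colorings of outerplanar graphs.
\emph{Discrete Math.}, 258:373--377, 2002.

\bibitem{MTK}
H.~Miyata, S.~Tokunaga, and A.~Kaneko.
Unpublished manuscript on equitable colorings of trees; see~\cite{chang,CM}.

\bibitem{pemmaraju}
S.~V. Pemmaraju.
Equitable coloring extends Chernoff--Hoeffding bounds.
In \emph{APPROX--RANDOM 2001}, volume 2129 of \emph{Lecture Notes in Comput. Sci.}, pages 285--296. Springer, 2001.

\end{thebibliography}

\end{document}
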